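\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,fullpage}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Theoremx}{Theorem}
\renewcommand{\theTheoremx}{\Alph{Theoremx}}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Question}[Theorem]{Question}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\m}{\mathfrak{m}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\pfd}{\mathrm{perfd}}
\newcommand{\wt}{\widetilde}

\begin{document}

\title{Perfectoid purity does not deform in Gorenstein rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Perfectoid purity, the mixed characteristic analogue of F-purity, is known to
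deform in complete intersections. We show that it does not deform in Gorenstein
rings, so that Fedder's theorem does not extend to mixed characteristic. For every
prime $p$ we construct a four-dimensional Gorenstein normal local domain that has
an F-pure isolated singularity as a hypersurface section and is not even
lim-perfectoid injective. The examples are perturbations of cones over lifts of
quartic surfaces, and we determine exactly which of these cones are perfectoid
pure. For $p=2$ we also give an example in which the section is cut out by $p$.
\end{abstract}

\maketitle

\section{Introduction}

A singularity often becomes easier to understand after it is cut by a
hypersurface, so it matters which properties can be recovered from such a section.
One says that a property of local rings \emph{deforms} if it passes from $R/(x)$
to $R$ for every non-zero divisor $x$ in the maximal ideal. Results of this kind
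are especially useful in mixed characteristic, because $R/(x)$ may have
characteristic $p$, where the Frobenius map is available.

The model is Fedder's theorem \cite{Fed}: in characteristic $p$, F-injectivity
deforms in Cohen--Macaulay rings, and hence F-purity deforms in Gorenstein rings.
Polstra and Simpson extended the second statement to $\mathbb{Q}$-Gorenstein rings
\cite{PS}. Schwede and Simpson recently showed that the first fails without the
Cohen--Macaulay assumption \cite{SS}. The counterparts in characteristic zero are
inversion of adjunction for log canonical singularities \cite{Kaw} and deformation
of Du Bois singularities \cite{KS}.

Bhatt, Ma, Patakfalvi, Schwede, Tucker, Waldron and Witaszek \cite{BMP} extended
F-purity and F-injectivity to mixed characteristic. They introduced four classes
of singularities (Definition~\ref{def:sing}), with the implications
\[
\begin{array}{ccc}
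\text{perfectoid pure} & \Longrightarrow & \text{perfectoid injective}\\
\Downarrow & & \Downarrow\\
\text{lim-perfectoid pure} & \Longrightarrow & \text{lim-perfectoid injective.}
\end{array}
\]
One of their main results is that \emph{perfectoid injectivity deforms if $R$ is a
complete intersection}. Complete intersections and hypersurfaces have since been
studied in \cite{Yos1,Yos2,TY}. The theorem leaves open whether it is enough for
$R$ to be Gorenstein, or Cohen--Macaulay, as it is for Fedder. There are good
reasons to expect so: the mixed characteristic analogue of F-rationality deforms
\cite{MS}, and so does that of F-regularity in $\mathbb{Q}$-Gorenstein rings
\cite{MSTWW}. Our main result is a negative answer for all four classes.

\begin{Theoremx}[see Corollary~\ref{cor:main}]\label{A}
For every prime $p$ there exist a four-dimensional Gorenstein normal local domain
$(A,\m)$ of mixed characteristic $(0,p)$ and a non-zero $x\in\m$ such that
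\begin{enumerate}
\item $A/(x)$ is an F-pure normal isolated singularity of characteristic $p$, and
\item $A$ is not lim-perfectoid injective.
\end{enumerate}
In particular, perfectoid purity does not deform in Gorenstein rings, and
perfectoid injectivity does not deform in Cohen--Macaulay rings.
\end{Theoremx}

The proof uses an idea of De Stefani and Smirnov \cite{DSS}. They call a property
\emph{$\m$-adically stable} if it passes from $R/(x)$ to $R/(x+\delta)$ for all
$\delta$ in a high power of $\m$. They relate stability to deformation through the
rings
\[
R_N=R[T]/(x-T^N),
\]
which are both small perturbations of $(R/(x))[T]$ and free extensions of $R$
\cite[Theorem~2.4]{DSS}. In their argument a failure of deformation is the input,
whereas we use the same rings to produce one. We find a local cohomology class of
$R$ that almost vanishes in the perfectoidization, in the sense that it is killed
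there by the radical of $p$. The perturbation supplies an element $T$ of this
radical that does not kill the class in $R_N$, and it leaves the section
$R_N/(T)=R/(x)$ unchanged.

The class comes from a line bundle that does not lift although its $p$-th power
does. Let $V=W(\overline{\mathbb{F}}_p)[\zeta]$, where $\zeta$ is a primitive
$p$-th root of unity, and let $\pi=\zeta-1$.

\begin{Theoremx}[see Theorems~\ref{thm:exist} and \ref{thm:criterion}]\label{B}
Let $X\subseteq\PP^3$ be a quartic surface over $\overline{\mathbb{F}}_p$ with
F-pure homogeneous coordinate ring. Let $(Y,L)$ be a flat projective lift of
$(X,\cO_X(p))$ to $V$, and let $R$ be its section ring localized at the
homogeneous maximal ideal. For $N\geq2$, the ring $R[T]/(\pi-T^N)$ is perfectoid
pure if and only if it is lim-perfectoid injective, if and only if $\cO_X(1)$
extends to $Y\otimes_VV/(\pi^2)$. If $X$ is smooth, then there is a lift for which
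$\cO_X(1)$ does not extend.
\end{Theoremx}

It follows that perfectoid purity is not $\m$-adically stable in Gorenstein rings,
although F-purity is \cite[Corollary~4.9]{DSS}. Lifts of the kind we need are
familiar from the Serre--Tate theory of ordinary K3 surfaces \cite{Del,Nyg}, where
they arise by setting a canonical coordinate equal to $\zeta$. We include a direct
construction that works for every $p$. The new point is their effect on perfectoid
covers of the cone.

The element $x$ in Theorem~\ref{A} is a proper divisor of $p$. For one prime we
can remove this ramification.

\begin{Theoremx}[see Theorem~\ref{thm:two}]\label{C}
There is a seven-dimensional Gorenstein normal local domain $A$ of mixed
characteristic $(0,2)$ such that $A/(2)$ is F-pure and normal, but $A$ is not
lim-perfectoid injective.
\end{Theoremx}

\section{General relations between perturbations and perfectoid singularities}
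\label{sec:general}

We fix a prime $p$ and set $k=\overline{\mathbb{F}}_p$, $V=W(k)[\zeta]$ and
$\pi=\zeta-1$. Thus $\pi$ is a uniformizer of $V$ and $(p)=(\pi^{p-1})$. Local
rings are Noetherian, and a local $V$-algebra is assumed to contain $\pi$ in its
maximal ideal.

Perfectoid rings are understood in the sense of \cite{BMS}. We use the following
facts about a perfectoid ring $B$, for which we refer to \cite[Section~2.1]{CS}.
\begin{itemize}
\item[(P1)] $B$ is reduced, and the ideal $\sqrt{pB}$ is equal to its square.
\item[(P2)] Let $\overline B$ be the image of $B$ in $B[1/p]$. If $z\in B[1/p]$
and $z^p\in\overline B$, then $z\in\overline B$.
\end{itemize}

The \emph{perfectoidization} $A_{\pfd}\in D(A)$ of a ring $A$ is the derived
global sections of the structure sheaf in the arc topology of the $p$-adic
completion of $A$ (see \cite[Section~8]{BS} and \cite[Section~3]{BMP}). Perfectoid
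rings form a basis of this topology, and $B_{\pfd}=B$ if $B$ is perfectoid
\cite[Lemma~8.8 and Proposition~8.10]{BS}. Hence $A_{\pfd}$ is computed by any
hypercover consisting of perfectoid rings. Adjoining finitely many $p$-th roots
gives a finite free extension, which is a cover, so we obtain the following.
\begin{itemize}
\item[(P3)] For every finite set $\Sigma\subseteq A$ there is a cosimplicial
perfectoid $A$-algebra $B^\bullet$ whose cochain complex represents $A_{\pfd}$,
and such that every element of $\Sigma$ has a $p$-th root in $B^0$.
\end{itemize}
We use the same symbol for a cosimplicial ring and for its cochain complex. Local
cohomology of a complex is computed by tensoring with an extended \v{C}ech
complex.

\begin{Definition}[\cite{BMP}]\label{def:sing}
Let $(A,\m)$ be a local ring with $p\in\m$. It is \emph{perfectoid pure} if there
is a pure map $A\to B$ to a perfectoid ring. It is \emph{perfectoid injective} if
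there is a map $A\to B$ to a perfectoid ring such that $H^i_\m(A)\to H^i_\m(B)$ is
injective for all $i$. It is \emph{lim-perfectoid pure}, respectively
\emph{lim-perfectoid injective}, if $A\to A_{\pfd}$ has the corresponding
property.
\end{Definition}

Every map from $A$ to a perfectoid ring factors through $A_{\pfd}$, so the last
condition is the weakest. An F-pure ring satisfies all four, since it maps purely
to its perfection.

For any ring $B$, let $\wt B$ be the integral closure of the image of $B$ in
$B[1/p]$. This ring is $p$-torsion free, and its formation is functorial and
commutes with localization. The next lemma is a standard consequence of (P1) and
(P2).

\begin{Lemma}\label{lem:almost}
Let $B$ be perfectoid and $a\in\sqrt{pB}$. There is a $B$-linear map
$\mu_a\colon\wt B\to B$, natural in the pair $(B,a)$, whose composition with
$B\to\wt B$ is multiplication by $a$.
\end{Lemma}

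\begin{proof}
Let $I=\sqrt{pB}$. An element of $I$ that is killed by a power of $p$ is
nilpotent, hence zero. So we may regard $I$ as a submodule of $B[1/p]$. Let
$z\in\wt B$ and $b\in I$. Since $\overline B[z]$ is a finite $\overline B$-module,
there is $c$ such that $p^cz^m\in\overline B$ for all $m\geq0$. Thus
$(bz)^{p^n}\in\overline B$ for $n\gg0$, and $bz\in\overline B$ by (P2). It follows
that $I\wt B=I^2\wt B\subseteq I$. We define $\mu_a(z)$ to be the unique element
of $I$ whose image in $B[1/p]$ is $az$. Linearity and naturality follow from the
uniqueness.
\end{proof}

\begin{Lemma}\label{lem:root}
Let $B$ be a $V$-algebra and $a,b\in B$. If $a^p-b^p\in\pi^pB$, then
$a-b\in\pi\wt B$.
\end{Lemma}

\begin{proof}
Write $a^p-b^p=\pi^pc$ and set $z=(a-b)/\pi\in B[1/p]$. Expanding $(b+\pi z)^p$
gives
\[
z^p+\sum_{j=1}^{p-1}\binom pj\pi^{j-p}\,b^{p-j}z^j=c .
\]
The numbers $\binom pj\pi^{j-p}$ lie in $V$, so $z\in\wt B$.
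\end{proof}

We will detect the failure of lim-perfectoid injectivity as follows.

\begin{Lemma}\label{lem:detect}
Let $(A,\m)$ be a Cohen--Macaulay flat local $V$-algebra of dimension $d+1$, and
let $J$ be an ideal such that $(\pi,J)$ is $\m$-primary. Let $B^\bullet$ be a
cosimplicial perfectoid $A$-algebra representing $A_{\pfd}$. Suppose that
$e\in H^d_J(A)$, $a\in\sqrt{pA}$ and $m\geq1$ satisfy the following conditions:
\begin{enumerate}
\item the image of $e$ in $H^d_J(\wt B^\bullet)$ is divisible by $\pi^m$;
\item $ae\notin\pi^mH^d_J(A)$.
\end{enumerate}
Then $A$ is not lim-perfectoid injective. For $a=\pi$ and $m=2$, condition
\textup{(2)} holds whenever $e$ has non-zero image in $H^d_J(A/(\pi))$.
\end{Lemma}

\begin{proof}
For a complex $M$, the triangle
$R\Gamma_\m M\to R\Gamma_JM\to(R\Gamma_JM)[1/\pi]$ gives a natural injection
\[
\operatorname{coker}\bigl(H^d_J(M)\to H^d_J(M)[1/\pi]\bigr)
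\hookrightarrow H^{d+1}_\m(M).
\]
Since $A/(\pi)$ is Cohen--Macaulay of dimension $d$, we have
$H^{d-1}_J(A/(\pi))=0$. Hence $\pi$ is a non-zero divisor on $H^d_J(A)$, which
proves the last assertion. Together with (2), it also shows that $ae/\pi^m$
defines a non-zero element of $H^{d+1}_\m(A)$.

By Lemma~\ref{lem:almost}, the maps $\mu_a$ form an $A$-linear map of complexes
$\wt B^\bullet\to B^\bullet$. Applying it to (1), we see that the image of $ae$ in
$H^d_J(A_{\pfd})$ is divisible by $\pi^m$. Therefore $ae/\pi^m$ maps to zero in
$H^{d+1}_\m(A_{\pfd})$.
\end{proof}

\begin{Definition}\label{def:div}
Let $R$ be a local $V$-algebra and $J$ an ideal. We call $e\in H^d_J(R)$
\emph{integrally divisible} if there is a finite set $\Sigma\subseteq R$ with the
following property. For every cosimplicial $R$-algebra $B^\bullet$ such that the
elements of $\Sigma$ have $p$-th roots in $B^0$, the image of $e$ in
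$H^d_J(\wt B^\bullet)$ is divisible by $\pi$.
\end{Definition}

If $R/(\pi)$ is reduced, then $\sqrt{pR}=(\pi)$, and Lemma~\ref{lem:detect} with
$m=1$ can never be applied to $R$. The perturbations of \cite{DSS} remove this
difficulty.

\begin{Theorem}\label{thm:perturb}
Let $(R,\m)$ be a Cohen--Macaulay flat local $V$-algebra of dimension $d+1$, and
let $J$ be an ideal such that $(\pi,J)$ is $\m$-primary. Suppose that
$e\in H^d_J(R)$ is integrally divisible and that its image $\bar e$ in
$H^d_J(R/(\pi))$ is non-zero. Then, for every $N\geq2$, the local ring
$R_N=R[T]/(\pi-T^N)$ is not lim-perfectoid injective. Moreover, $T$ is a non-zero
divisor on $R_N$ and $R_N/(T)\cong R/(\pi)$.
\end{Theorem}

\begin{proof}
The ring $R_N$ is finite and free over $R$, and
$R_N/(\pi)=(R/(\pi))[T]/(T^N)$. Thus $R_N$ is local, flat over $V$, and
Cohen--Macaulay of dimension $d+1$, and the last assertion follows.

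Choose $B^\bullet$ representing $(R_N)_{\pfd}$ as in (P3), for the set $\Sigma$ of
Definition~\ref{def:div}. The image of $e$ in $H^d_J(\wt B^\bullet)$ is then
divisible by $\pi$. On the other hand, $Te$ maps to the non-zero element $T\bar e$
of
\[
H^d_J(R_N/(\pi))=\bigoplus_{j=0}^{N-1}T^jH^d_J(R/(\pi)),
\]
so $Te\notin\pi H^d_J(R_N)$. Since $T\in\sqrt{pR_N}$, Lemma~\ref{lem:detect}
applies with $a=T$ and $m=1$.
\end{proof}

\section{Twisted lifts of quartic surfaces}\label{sec:lifts}

Let $f\in k[x_1,\ldots,x_4]$ be a non-zero quartic form, and set
$Q=k[x_1,\ldots,x_4]/(f)$ and $X=\operatorname{Proj}Q$. We say that $X$ is
\emph{F-split} if $Q$ is F-pure. Recall that $\omega_X\cong\cO_X$, and that
$H^0(X,\cO_X(m))=Q_m$ and $H^1(X,\cO_X(m))=0$ for all $m$.

If $Y$ is a $V$-scheme, we write $Y_n=Y\otimes_VV/(\pi^n)$. \v{C}ech cochains on
$X$ and on its thickenings are taken with respect to the affine cover
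$U_i=\{x_i\neq0\}$ and are indexed by increasing tuples. The coboundary is denoted
by $\delta$.

\begin{Definition}
A \emph{lift} of $X$ is a flat projective $V$-scheme $Y$ with $Y_1=X$, together
with a line bundle $L$ such that $L|_X\cong\cO_X(p)$. The lift is \emph{twisted}
if $\cO_X(1)$ does not extend to a line bundle on $Y_2$.
\end{Definition}

Let $Y_{n+1}$ be any flat deformation of $X$ over $V/(\pi^{n+1})$, with $n\geq1$.
Choose units $h_{ij}$ on $Y_{n+1}$ that reduce to $x_i/x_j$. By flatness there is
a unique $2$-cochain $\eta$ on $Y_n$ such that
\begin{equation}\label{eq:eta}
(\delta h)_{ijl}=h_{ij}h_{jl}h_{il}^{-1}=1+\pi\eta_{ijl}.
\end{equation}
Its reduction modulo $\pi$ is a cocycle, whose class $o(Y_2)\in H^2(X,\cO_X)$ is
the obstruction to extending $\cO_X(1)$ to $Y_2$.

The effect of taking $p$-th powers in \eqref{eq:eta} is described by the
polynomial
\[
\Phi(Z)=\frac{(1+\pi Z)^p-1}{\pi^p}\in V[Z],
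\]
which comes from Kummer--Artin--Schreier theory \cite{SOS}. It is monic, it
vanishes at $0$ and $1$, and its coefficients in degrees $2,\ldots,p-1$ are
divisible by $\pi$. Therefore
\begin{equation}\label{eq:Phi}
\Phi(Z)\equiv Z^p-Z \pmod\pi,\qquad
\Phi(Z+\pi^nb)\equiv\Phi(Z)-\pi^nb \pmod{\pi^{n+1}}\quad(n\geq1).
\end{equation}

\begin{Lemma}\label{lem:reglue}
Assume that $X$ is smooth. Let $m\geq1$, and let $Y_m$ be a flat deformation of
$X$ over $V/(\pi^m)$ with units $h_{ij}$ that reduce to $x_i/x_j$.
\begin{enumerate}
\item The pair $(Y_m,h)$ has an extension $(Y_{m+1},h)$ over $V/(\pi^{m+1})$.
\item Given one extension and a class $\beta\in H^2(X,\cO_X)$, there is another
extension for which the cochain $\eta$ on $Y_m$ is replaced by $\eta+\pi^{m-1}b$,
where $b$ is a cocycle representing $\beta$.
\end{enumerate}
\end{Lemma}

\begin{proof}
The Euler sequence shows that $H^0(X,\Omega_{\PP^3}|_X)=0$ and that the cocycle
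$d\log(x_i/x_j)$ has non-zero class in $H^1(X,\Omega_{\PP^3}|_X)$. Since
$H^1(X,\cO_X(-4))=0$, the conormal sequence shows that $H^0(X,\Omega_X)=0$ and
that the image $\gamma\in H^1(X,\Omega_X)$ of this class is non-zero. By Serre
duality, $H^2(X,T_X)=0$ and the cup product
\[
\cup\,\gamma\colon H^1(X,T_X)\longrightarrow H^2(X,\cO_X)\cong k
\]
is surjective. The vanishing gives (1).

For (2), choose a $1$-cocycle of derivations $D_{ij}$ whose class maps to $\beta$.
Reglue the affine charts of $Y_{m+1}$ so that a function $g$ in the $j$-th chart
corresponds to $g+\pi^mD_{ij}(g)$ in the $i$-th chart. This does not change $Y_m$.
Define the new $h_{ij}$ to be the old one, read in the $i$-th chart. Computing in
that chart, we see that $(\delta h)_{ijl}$ is multiplied by $1+\pi^mb_{ijl}$,
where $b_{ijl}=D_{ij}(h_{jl})/h_{jl}$. This cocycle represents
$[D]\cup\gamma=\beta$.
\end{proof}

\begin{Theorem}\label{thm:exist}
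Every smooth F-split quartic surface over $k$ has a twisted lift.
\end{Theorem}

\begin{proof}
Frobenius acts injectively on the one-dimensional space
$H^2(X,\cO_X)=H^3_{Q_+}(Q)_0$. As $k$ is algebraically closed, it fixes a non-zero
class $\epsilon$.

On any thickening $Y_n$, consider $\cO_{Y_n}$ as a sheaf of abelian groups under
\[
u*v=u+v+\pi^puv,
\]
and let $\delta_*$ be the corresponding coboundary. The identity
$\Phi(u+v+\pi uv)=\Phi(u)*\Phi(v)$ shows that $\Phi(\eta)$ is a $*$-cocycle
whenever $\eta$ is as in \eqref{eq:eta}. For every $n\geq1$ we will construct a
pair $(Y_{n+1},h)$ and a $1$-cochain $a$ on $Y_n$, compatibly with reduction, such
that $o(Y_2)=\epsilon$ and
\begin{equation}\label{eq:ind}
\Phi(\eta)*\delta_*a=0\quad\text{on }Y_n.
\end{equation}

For $n=1$, we use Lemma~\ref{lem:reglue} to choose $(Y_2,h)$ with
$o(Y_2)=\epsilon$. On $X$ the operation $*$ is addition, and
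$\Phi(\eta)=\eta^p-\eta$ is a coboundary by the choice of $\epsilon$. This gives
$a$.

Suppose that \eqref{eq:ind} holds for some $n\geq1$. Extend the pair to
$(Y_{n+2},h)$ and lift $a$ to $Y_{n+1}$. Then $\Phi(\eta)*\delta_*a$ is a
$*$-cocycle on $Y_{n+1}$ that vanishes on $Y_n$. So it has the form $\pi^nc$ for
an additive cocycle $c$ on $X$. By Lemma~\ref{lem:reglue} with $m=n+1$, we may
change the extension so that $\eta$ becomes $\eta+\pi^nb$, where $b-c=\delta a'$
for some cochain $a'$ on $X$. By \eqref{eq:Phi}, the error $\pi^nc$ becomes
$\pi^n(c-b)$. Replacing $a$ by $a+\pi^na'$ then gives \eqref{eq:ind} on $Y_{n+1}$.

In the limit we get a flat proper formal scheme over $V$, together with units
$g_{ij}=h_{ij}^p(1+\pi^pa_{ij})$ that satisfy
\[
\delta g=1+\pi^p\bigl(\Phi(\eta)*\delta_*a\bigr)=1.
\]
They define a line bundle that reduces to the ample line bundle $\cO_X(p)$. By
Grothendieck's algebraization theorem, the formal scheme and the line bundle come
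from a lift $(Y,L)$. It is twisted because $o(Y_2)=\epsilon\neq0$.
\end{proof}

For a singular quartic, a twisted lift can be written down by hand.

\begin{Example}\label{ex:tetra}
Let $f=x_1x_2x_3x_4$. Let $S$ be the graded ring of quadruples $(g_1,\ldots,g_4)$,
where $g_l$ lies in the $p$-th Veronese subring of $V[x_1,\ldots,x_4]/(x_l)$, such
that
\[
g_l\equiv g_m \bmod (x_l,x_m)\ \text{ for }\{l,m\}\neq\{3,4\},\qquad
g_4(x_1,x_2,0,0)=g_3(\zeta x_1,x_2,0,0).
\]
The twist has no effect on powers of $x_1^p$. Hence $S$ has a $V$-basis indexed by
the non-zero monomials of the Veronese subring $Q^{(p)}$, and $S/(\pi)=Q^{(p)}$.
So $Y=\operatorname{Proj}S$, with its tautological line bundle, is a lift of $X$.

We may take $h_{ij}=x_i/x_j$ on each plane, except that $h_{12}=\zeta x_1/x_2$ on
the plane $x_4=0$. Then $\eta_{123}=1$ and the other $\eta_{ijl}$ vanish. The part
of multidegree zero of the \v{C}ech complex of $\cO_X$ is the simplicial cochain
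complex of the boundary of a tetrahedron, and there $\eta$ is not a coboundary.
Thus the lift is twisted.
\end{Example}

\section{Deformation and stability of perfectoid purity}

We keep the notation of Section~\ref{sec:lifts}. For a lift $(Y,L)$ of $X$, we set
\[
S=\bigoplus_{n\geq0}H^0(Y,L^n),\qquad R=S_{(\pi,S_+)},\qquad J=S_+R,\qquad
R_N=R[T]/(\pi-T^N).
\]

\begin{Lemma}\label{lem:ring}
The ring $S$ is a flat finitely generated $V$-algebra, and $S/(\pi)\cong Q^{(p)}$.
For $N\geq1$, the ring $R_N$ is Gorenstein of dimension four. If $X$ is F-split,
then $R/(\pi)$ is F-pure. If $X$ is smooth, then $R/(\pi)$ is a normal isolated
singularity and $R_N$ is a normal domain.
\end{Lemma}

\begin{proof}
Each $S_n$ is a finite torsion-free $V$-module. Since $H^1(X,\cO_X(pn))=0$,
Nakayama's lemma gives $H^1(Y,L^n)=0$, and so $S_n/\pi S_n=Q_{pn}$. By Nakayama's
lemma again, $S$ is generated by $S_1$.

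The ring $Q$ is Gorenstein of dimension three with $a$-invariant zero. Hence so is
$Q^{(p)}$ \cite[Section~3.1]{GW}. It is a direct summand of $Q$, so it is F-pure
if $Q$ is. Its punctured spectrum is a $\mathbb{G}_m$-bundle over $X$, so it is a
normal isolated singularity if $X$ is smooth. Finally $R_N/(T)=R/(\pi)$, and both
normality and the Gorenstein property deform.
\end{proof}

Choose $s_i\in S_1$ reducing to $x_i^p$. These four sections generate $L$, and
they generate $J$ up to radical. We write $S_i=S[1/s_i]$ and
$S_{ij}=S[1/s_is_j]$, and we use the same notation for $S$-algebras.

The kernel of $\cO_{Y_n}^\times\to\cO_X^\times$ has a finite filtration with
quotients $\cO_X$, and $H^1(X,\cO_X)=0$. This gives the following uniqueness
statement.
\begin{itemize}
\item[(U)] Every multiplicative $1$-cocycle on $Y_n$ that reduces to $(x_i/x_j)^p$
has the form $u_is_i/u_js_j$, where $u_i\equiv1\pmod\pi$.
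\end{itemize}

\begin{Proposition}\label{prop:div}
Suppose that $(Y,L)$ is twisted. There is a generator $e$ of the $V$-module
$H^2(Y,\cO_Y)=H^3_{S_+}(S)_0$ whose image in $H^3_J(R)$ is integrally divisible,
and whose image in $H^3_J(R/(\pi))$ is non-zero.
\end{Proposition}

\begin{proof}
Since $H^3(Y,\cO_Y)=0$, we have $H^2(Y,\cO_Y)\otimes_Vk=H^2(X,\cO_X)\cong k$. Let
$e$ be a lift of $o(Y_2)\neq0$. It is a generator, and its image in
$H^3_J(R/(\pi))$ is non-zero. It remains to prove integral divisibility.

Choose elements $h_{ij}\in S_{ij}$ of degree zero that reduce to $x_i/x_j$. They
are units modulo every power of $\pi$. By \eqref{eq:eta} we have
$\delta(h^p)=1+\pi^p\Phi(\eta)$, so $h^p$ is a cocycle on $Y_p$. By (U) there are
$t_i\in S_i$ such that
\begin{equation}\label{eq:t}
t_i\equiv s_i \pmod{\pi S_i},\qquad
h_{ij}^p\,t_j\equiv t_i \pmod{\pi^pS_{ij}}.
\end{equation}
Choose $r$ such that $s_i^{pr}t_i\in S$ for all $i$, and let $\Sigma$ consist of
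these four elements.

Let $B^\bullet$ be a cosimplicial $R$-algebra such that the elements of $\Sigma$
have $p$-th roots in $B^0$. Then there are $\tau_i\in B^0_i$ with $\tau_i^p=t_i$,
and they are units modulo $\pi^2$. Let $d^0,d^1\colon B^0\to B^1$ be the coface
maps. By \eqref{eq:t} we have $(h_{ij}\tau_j)^p\equiv\tau_i^p\pmod{\pi^p}$, and
clearly $(d^0\tau_i)^p=t_i=(d^1\tau_i)^p$. Thus Lemma~\ref{lem:root} gives
\begin{equation}\label{eq:tau}
h_{ij}\tau_j\equiv\tau_i \pmod{\pi\wt B^0_{ij}},\qquad
d^0\tau_i\equiv d^1\tau_i \pmod{\pi\wt B^1_i}.
\end{equation}

Consider the double complexes of abelian groups
\[
C^{a,b}=\prod_{i_0<\cdots<i_a}\wt B^b_{i_0\cdots i_a}/(\pi),\qquad
G^{a,b}=\prod_{i_0<\cdots<i_a}\bigl(\wt B^b_{i_0\cdots i_a}/(\pi^2)\bigr)^\times,
\]
with the \v{C}ech and the cosimplicial differentials. The rings $\wt B^b$ are
$\pi$-torsion free. So $z\mapsto1+\pi z$ identifies $C$ with the subcomplex of $G$
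formed by the units that are congruent to $1$ modulo $\pi$. Let $D$ be the total
differential of $G$, and view $h\in G^{1,0}$ and $\tau\in G^{0,0}$. By
\eqref{eq:tau}, the cochain
\[
h\cdot D\tau=\bigl(h_{ij}\tau_j/\tau_i,\ d^0\tau_i/d^1\tau_i\bigr)
\in G^{1,0}\times G^{0,1}
\]
belongs to the subcomplex $C$. The cosimplicial differential of $h$ is trivial,
because $h$ comes from $S$. Hence
\[
D(h\cdot D\tau)=Dh=\delta h=1+\pi\eta .
\]
This shows that $\eta$ is a coboundary in the total complex of $C$.

Up to a shift, this total complex is a subcomplex of the extended \v{C}ech complex
of $\wt B^\bullet/(\pi)$. So $e$ maps to zero in $H^3_J(\wt B^\bullet/(\pi))$.
Since $\wt B^\bullet$ is $\pi$-torsion free, the image of $e$ in
$H^3_J(\wt B^\bullet)$ is divisible by $\pi$.
\end{proof}

\begin{Theorem}\label{thm:criterion}
Let $(Y,L)$ be a lift of an F-split quartic $X$. Assume that $N\geq2$, or that
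$N=1$ and $p$ is odd. The following are equivalent:
\begin{enumerate}
\item $R_N$ is perfectoid pure;
\item $R_N$ is lim-perfectoid injective;
\item $\cO_X(1)$ extends to $Y_2$;
\item $\cO_X(1)$ extends to a line bundle $M$ on $Y$ such that $M^p\cong L$.
\end{enumerate}
\end{Theorem}

\begin{proof}
The implication (1) $\Rightarrow$ (2) holds for every local ring.

(2) $\Rightarrow$ (3). Suppose that the lift is twisted, and let $e$ be as in
Proposition~\ref{prop:div}. If $N\geq2$, then (2) fails by
Theorem~\ref{thm:perturb}.

Now let $N=1$ and let $p$ be odd. Choose $B^\bullet$ representing $R_{\pfd}$ such
that the image of $e$ in $H^3_J(\wt B^\bullet)$ has the form $\pi e'$. Frobenius
acts compatibly on $H^2(Y,\cO_Y/(p))$ and on $H^3_J(\wt B^\bullet/(p))$. The first
module is generated by $e$, and $F(e)=ue$ for a unit $u\in V$, because $X$ is
F-split. In the second module we get $ue=\pi^pF(e')=0$. So the image of $e$ in
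$H^3_J(\wt B^\bullet)$ is divisible by $p$, and hence by $\pi^2$. Then (2) fails
by Lemma~\ref{lem:detect} with $a=\pi$ and $m=2$.

(3) $\Rightarrow$ (4). Suppose that $h$ is a cocycle on $Y_{n+1}$ reducing to
$x_i/x_j$, with $n\geq1$. Lift it to a cochain on the formal completion of $Y$ and
write $\delta h=1+\pi^{n+1}b$. By \eqref{eq:Phi},
\[
\delta(h^p)=1+\pi^p\Phi(\pi^nb)\equiv1-\pi^{p+n}b \pmod{\pi^{p+n+1}}.
\]
Thus $h^p$ defines a line bundle on $Y_{p+n}$, and $-[b]\in H^2(X,\cO_X)$ is the
obstruction to extending it one step further. By (U) this line bundle is the
restriction of $L$, so $[b]=0$. Therefore $h$ extends to a cocycle on $Y_{n+2}$.
By induction and Grothendieck's existence theorem, $\cO_X(1)$ extends to a line
bundle $M$ on $Y$. Since $H^1(X,\cO_X)=0$, a trivialization of $M^p\otimes L^{-1}$
on $X$ extends to $Y$.

(4) $\Rightarrow$ (1). Let $S'=\bigoplus_{n\geq0}H^0(Y,M^n)$. As in
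Lemma~\ref{lem:ring}, this ring is flat and finitely generated over $V$, and
$S'/(\pi)=Q$. It is a split finite extension of its Veronese subring $S$. Hence
$R'_N=S'\otimes_SR_N$ is a split finite extension of $R_N$. The element $T$ is a
non-zero divisor on $R'_N$, and $R'_N/(T)=Q_{Q_+}$ is an F-pure hypersurface. So
$R'_N$ is a local complete intersection, and it is perfectoid injective by the
theorem of \cite{BMP} recalled in the introduction. It is then perfectoid pure,
because its top local cohomology is the injective hull of the residue field. The
same follows for its pure subring $R_N$.
\end{proof}

\begin{Corollary}\label{cor:main}
For every prime $p$ there is a local $V$-algebra $(R,\m)$ such that the following
hold for all $N\geq2$.
\begin{enumerate}
\item $R_N$ is a four-dimensional Gorenstein normal domain of mixed
characteristic, and $R_N/(T)$ is an F-pure normal isolated singularity. The ring
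$R_N$ is not lim-perfectoid injective.
\item In the Gorenstein ring $P=R[T]_{(\m,T)}$, the quotient $P/(\pi)$ is F-pure,
but $P/(\pi-T^N)$ is not lim-perfectoid injective.
\end{enumerate}
In particular, none of the four properties of Definition~\ref{def:sing} deforms,
or is $\m$-adically stable, in Gorenstein rings.
\end{Corollary}

\begin{proof}
By Fedder's criterion \cite{Fed}, the quartic $X$ is F-split if and only if
$f^{p-1}\notin(x_1^p,\ldots,x_4^p)$. This is an open condition on $f$, and it
holds for $x_1x_2x_3x_4$. So a general quartic over $k$ is smooth and F-split. Let
$R$ be the ring attached to a twisted lift, which exists by
Theorem~\ref{thm:exist}. Then (1) follows from Lemma~\ref{lem:ring} and
Theorem~\ref{thm:criterion}. For (2), note that $P/(\pi)$ is a localization of
$(R/(\pi))[T]$ and that $P/(\pi-T^N)=R_N$.
\end{proof}

\begin{Remark}
The same quartic also has an untwisted lift, obtained by lifting its equation. The
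two resulting rings $R_N$ are isomorphic modulo $T^N$, and exactly one of them is
perfectoid pure. Theorem~\ref{thm:criterion} also applies to
Example~\ref{ex:tetra}, which gives a completely explicit Gorenstein
counterexample, although not a normal one.
\end{Remark}

\subsection{An unramified example}

For $p=2$ we have $V=W(k)$ and $\pi=-2$. Here we can use a product of two
integrally divisible classes instead of adjoining a root of $\pi$.

\begin{Theorem}\label{thm:two}
Let $p=2$, and let $S$ be the section ring of a twisted lift of a smooth F-split
quartic. Let $A$ be the localization of $S\otimes_VS$ at its homogeneous maximal
ideal. Then $A$ is a seven-dimensional Gorenstein normal domain that is flat over
$W(k)$, and $A/(2)$ is F-pure and normal. The ring $A$ is not lim-perfectoid
injective.
\end{Theorem}

\begin{proof}
Flatness is clear. The ring $A/(2)$ is a six-dimensional localization of
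$Q^{(2)}\otimes_kQ^{(2)}$. This tensor product is Gorenstein, normal and F-pure,
because both factors are and $k$ is perfect. Hence $A$ is Gorenstein and normal of
dimension seven.

Let $J_1,J_2\subseteq A$ be the ideals generated by the two copies of $S_+$, and
let $e_i\in H^3_{J_i}(A)$ be the images of the class of
Proposition~\ref{prop:div}. The tensor product of extended \v{C}ech complexes for
$J_1$ and $J_2$ is one for $J_1+J_2$. So we get a class
$e_1e_2\in H^6_{J_1+J_2}(A)$. Its image in $H^6_{J_1+J_2}(A/(2))$ is
$o(Y_2)\otimes o(Y_2)$, which is non-zero by the K\"unneth formula.

By (P3), we can choose $B^\bullet$ representing $A_{\pfd}$ such that the image of
each $e_i$ in $H^3_{J_i}(\wt B^\bullet)$ is divisible by $\pi$. The cup product
$\wt B^\bullet\otimes_A\wt B^\bullet\to\wt B^\bullet$ is an $A$-linear map of
complexes that is compatible with multiplication in $A$. Thus the image of
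$e_1e_2$ in $H^6_{J_1+J_2}(\wt B^\bullet)$ is divisible by $\pi^2$. We conclude by
Lemma~\ref{lem:detect} with $a=\pi$ and $m=2$.
\end{proof}

\section{Comments and further questions}

It is instructive to see why the construction does not contradict Fedder's
theorem. Over $k[[t]]$ one has $(1+t\eta)^p=1+t^p\eta^p$. So if $\cO_X(p)$ lifts,
the obstruction class of $\cO_X(1)$ is killed by Frobenius, and on an F-split
surface it vanishes. Over $V$ the polynomial $Z^p$ is replaced by $Z^p-Z$, and the
class only has to be fixed by Frobenius. Thus F-splitting rules out twisted lifts
in equal characteristic, and it produces them in mixed characteristic.

The argument depends on the polarization through the roots $\tau_i$ of local
generators of $L$. It makes no claim about the perfectoidization of the projective
scheme $Y$ itself. Ishizuka and Yoshikawa \cite{IY} study the relation between
lim-perfectoid purity of section rings and a splitting property of the base. We do
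not use their results, and we have not compared their hypotheses with twisted
lifts.

For odd $p$, our examples contain $\zeta$, so their reductions modulo $p$ are not
reduced. We have not been able to extend Theorem~\ref{thm:two} to these primes.

\begin{Question}
Let $p$ be odd, and let $A$ be a $p$-torsion free Gorenstein local ring such that
$A/(p)$ is non-zero and F-pure. Is $A$ perfectoid pure?
\end{Question}

Obstructions to lifting line bundles lie in a second cohomology group, so our
method gives nothing below dimension four.

\begin{Question}
Does perfectoid purity deform in Gorenstein local rings of dimension three?
\end{Question}

\end{document}
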